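\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\bg}{\bar{\mathfrak g}}
\newcommand{\s}{\mathfrak s}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\cay}{\mathbf c}
\newcommand{\Sl}{\mathrm{Sl}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The motives in depth-zero characters]
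{The motives that occur in characters of depth-zero representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the geometry behind the values of depth-zero characters of $p$-adic symplectic and odd orthogonal groups at topologically unipotent elements. Every such value is a combination of products of explicit quadratic character sums, one for each cluster of eigenvalues. Conversely, every family of these sums occurs in the characters of a symplectic group. In particular, hypergeometric motives of every rank occur. Hence the characters of classical groups cannot be computed, uniformly in $p$, by counting points on hyperelliptic curves, or on varieties of any bounded dimension.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine which geometric objects govern the characters of depth-zero representations of classical $p$-adic groups.

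Let $\pi$ be an irreducible representation of a reductive $p$-adic group, and let $\theta_\pi$ be the function on regular semisimple elements that represents its character \cite{HC}. Bernstein and Kazhdan \cite{KL} found an elliptic curve in an affine Springer fibre of $\mathrm{Sp}(6)$, and Hales \cite{Ha1} found hyperelliptic curves of all genera in the harmonic analysis of classical groups. So $\theta_\pi$ is not, in general, given by polynomials in the cardinality of the residue field. As part of a program of Hales \cite{Ha2}, Gordon \cite{Go} considered the depth-zero representations of $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n+1)$ that come from Deligne--Lusztig representations. She proved that the averages of their characters over definable sets of topologically unipotent elements are traces of Frobenius on virtual Chow motives, and she presented this as a first step towards understanding the geometry. Existence theorems of this kind have since been extended \cite{CCGS}, \cite{CGH}, but motivic integration does not say which motives it produces.

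The closest work on that question is the following. Goresky, Kottwitz and MacPherson \cite{GKM} reduced equivalued affine Springer fibres to Hessenberg varieties. Tsai \cite{Ts1} reduced all Shalika germs to point counts on covers of Hessenberg varieties and to combinatorial constants, and Spice \cite{Sp} gave recursive formulas for characters. Chen, Vilonen and Xue \cite{CVX} described the local systems that arise for symmetric matrices by Hecke algebras at $-1$. In the cases where the germs of classical groups were evaluated \cite{Ha1}, \cite{Ts2}, only hyperelliptic curves appeared. It has been conjectured that nothing else ever does; a precise version, due to Tsai and Yun, is in \cite[Section 4]{Ts1}.

Here we introduce one explicit class of sums, the \emph{chain sums}, whose motives lie in double covers of configuration spaces of the line. Theorem \ref{upper} expresses the character values through chain sums, pointwise and under an explicit bound on $p$. Theorem \ref{lower} says that all families of chain sums are needed. Theorem \ref{nocurves} deduces that curves do not suffice, and that the conjecture of Tsai and Yun fails in families.

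The method has three parts. The first is a reduction to graded Lie algebras over the residue field. It follows ideas of Barbasch--Moy \cite{BM}, DeBacker \cite{DB}, Kim--Murnaghan \cite{KM}, Adler--Korman \cite{AK} and Tsai \cite{Ts1}, and it leads to the antiorbital functions of Lusztig \cite{Lu}. The second is an evaluation of these functions. We use the Kraft--Procesi construction \cite{KP}, and count its points by Fourier transform, as Hausel \cite{Hau} did for quiver varieties. The third is an analysis of leading terms, which gives both the converse and the rationality of all the constants.

\section{The statement}

\subsection{Notation and assumptions}\label{notation}
Let $E$ be a nonarchimedean local field, with uniformizer $\varpi$, valuation $\ord$, and residue field $k$ of cardinality $q$ and characteristic $p$. Let $G$ be $\mathrm{Sp}(2n,E)$ or the split group $\mathrm{SO}(2n+1,E)$, and let $V$ be its standard representation. We assume that $p>\dim V$. The Cayley transform $\cay(Y)=(1+Y/2)(1-Y/2)^{-1}$ identifies the topologically nilpotent elements of the Lie algebra $\g$ with the topologically unipotent elements of $G$.

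We write $\eta$ for the quadratic character of a finite field, with $\eta(0)=0$, and $\psi$ for a nontrivial additive character. The Gauss sum $g=\sum_{x\in k}\psi(x^2)$ satisfies $g^2=\pm q$.

The word \emph{bounded} always means bounded in terms of the integers fixed in the statement at hand, independently of $E$ and $p$. A quantity is \emph{elementary} if it is always the value at $g$ of a member of a finite set of rational functions over $\Q$, this set depending only on the same integers. Bounded sums, bounded products and quotients of elementary quantities are elementary. An \emph{elementary combination} is a linear combination with boundedly many terms and elementary coefficients.

\subsection{The representations}\label{reps}
A partition $w$ of $n$ determines an elliptic maximal torus of $G(k)$. Take the Deligne--Lusztig representation attached to a character of this torus in general position, inflate it to the standard hyperspecial subgroup, and induce compactly. The result is the supercuspidal representation $\pi_w$ studied in \cite{Go}. We denote its character by $\theta_w$.

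For a depth-zero representation $\pi$, its \emph{finite data} are the traces of the unipotent elements of $G_x/G_{x,0+}$ on $\pi^{G_{x,0+}}$, as $x$ runs over the building. For $\pi_w$ this space is the Deligne--Lusztig representation if $x$ is conjugate to the hyperspecial vertex, and is zero otherwise \cite{MP2}, \cite{Vi}. Green functions are polynomials in $q$ \cite{Sr}, so the finite data of $\pi_w$ are elementary.

\subsection{Chain sums}\label{sums}
A \emph{symmetric module} $M=(U,T)$ is a nondegenerate quadratic space $U$ over $k$ with a self-adjoint operator $T$. For two of them, put
$$
[M,M']=\sum_{A\in U\otimes U'}\psi\bigl((A,(T\otimes1-1\otimes T')A)\bigr).
$$
If the characteristic polynomials $f,f'$ are coprime, of degrees $d,d'$, then
\begin{equation}\label{coprime}
[M,M']=g^{dd'}\eta(\disc U)^{d'}\eta(\disc U')^{d}\,\eta(\Res(f,f')).
\end{equation}

\begin{defn}
Let $U_1,\dots,U_l$ be nondegenerate quadratic spaces over $k$, possibly zero, and let $P_1,\dots,P_l\in k[u]$ be nonzero. The \emph{chain sum} with these data is
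$$
S=\sum_{T_1,\dots,T_l}\ \prod_{i=1}^l\eta(\det P_i(T_i))\prod_{i=1}^{l-1}\bigl[(U_i,T_i),(U_{i+1},T_{i+1})\bigr],
$$
where $T_i$ runs over the self-adjoint operators on $U_i$. Its \emph{size} is $\sum\dim U_i$. A chain sum of size $0$ equals $1$.
\end{defn}

For example, let $U_i=\langle b_i\rangle$ be lines, and sum $\prod_{i<l}\eta(b_ib_{i+1})\,S$ over the square classes $b_i$. The terms in which $T_i=T_{i+1}$ for some $i$ cancel. What remains is $2^lg^{l-1}$ times
\begin{equation}\label{katz}
\sum_{x\in k^l}\eta\bigl(P_1(x_1)\cdots P_l(x_l)\,(x_1-x_2)\cdots(x_{l-1}-x_l)\bigr).
\end{equation}
In general (Lemma \ref{geom}), a chain sum is an elementary combination of traces of Frobenius, twisted by permutations of the coordinates, on the cohomology of the varieties
\begin{equation}\label{cover}
v^2=\prod_{a<b}(x_a-x_b)^{\epsilon_{ab}}\prod_aQ_a(x_a),\qquad v\ne0,\quad x_a\ne x_b\ \ (a\neq b).
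\end{equation}
Here each $Q_a$ divides a power of $P_1\cdots P_l$.

\subsection{Clusters}\label{clusters}
Let $\gamma=\cay(Y)$ be regular semisimple and topologically unipotent. The eigenvalues of $Y$ are distinct and lie in the maximal tame extension $E^t$ of $E$. Let $C\subset (E^t)^\times$ be the group of elements that have a prime-to-$p$ power in $\varpi^\Z$. It is Galois stable, contains $-1$, and is a complement to the group of principal units. So each eigenvalue has a unique expansion $a=\sum_{r>0}c_r(a)$, in which $c_r(a)\in E(a)$ is $0$ or an element of $C$ of valuation $r$.

As in \cite{DDMM}, a \emph{cluster} is a set $\s$ of at least two eigenvalues cut out by a disc. Its \emph{depth} is $r=\min_{a,a'\in\s}\ord(a-a')$. The elements of $\s$ share their terms of valuation less than $r$. These terms generate a field $E_\s$, with residue field $k_\s$. Let $e\ge1$ be minimal such that some $\tau\in E_\s$ has valuation $er$. The \emph{residual polynomial} of $\s$ is
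$$
R_\s(u)=\prod_{a\in\s}\bigl(u-\overline{c_r(a)^e/\tau}\bigr)\in k_\s[u].
$$

\subsection{The main theorems}

\begin{thm}\label{upper}
Fix $n$ and $D$, and suppose that the clusters of $\gamma$ have depth at most $D$. Then
$$
\theta_w(\gamma)=\sum_\nu c_\nu\prod_{\s}S_{\nu,\s}.
$$
The sum has boundedly many terms, the $c_\nu$ are elementary, and $\s$ runs over representatives of the Galois orbits of clusters. Each $S_{\nu,\s}$ is a chain sum over $k_\s$ of bounded size, whose polynomials divide a power of $uR_\s(u)$. If the splitting field of $\gamma$ has odd ramification index, then $\theta_w(\gamma)$ is elementary.

The same formula holds for every irreducible depth-zero representation $\pi$, with $c_\nu$ an elementary combination of the finite data of $\pi$.
\end{thm}

For the converse we let the residual polynomial vary. Let $y=(y_1,\dots,y_m)$ run over the tuples in $k^\times$ with distinct squares. A \emph{symbol} is a product of functions of the form $\eta(y_j)$ and $\eta(y_i\pm y_j)$, $i\neq j$. A \emph{family of chain sums} is a chain sum $S(y)$ with fixed spaces $U_i$ and with
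$$
P_i=u^{\epsilon_{i0}}\prod_{j=1}^m(u-y_j^2)^{\epsilon_{ij}},\qquad \epsilon_{ij}\in\{0,1,2\}.
$$

Let $V=V_0\perp V_1\perp\dots\perp V_m$ be a symplectic space in which $V_1,\dots,V_m$ are skew-hermitian spaces over $E(\sqrt\varpi)$, with their trace forms. Let $\beta(y)$ act by $0$ on $V_0$ and by $[y_j]\sqrt\varpi$ on $V_j$, where $[y_j]$ is the Teichm\"uller lift. Let $Y_0$ be a regular semisimple element of $\mathfrak{sp}(V_0)\times\prod_j\mathfrak u(V_j)$ whose eigenvalues have valuation greater than $1/2$. We call
$$
\gamma(y)=\cay(\beta(y)+Y_0)
$$
a \emph{linear family} in $\mathrm{Sp}(V)$. Its members are regular and topologically unipotent.

\begin{thm}\label{lower}
Fix $m$, $l$ and $d$. There is an integer $n_0$ with the following property. Let $E$ have characteristic $0$, with $p>2n_0$. Then every family $S(y)$ of chain sums of length $l$ and size $d$ is a complex linear combination of boundedly many functions
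$$
y\mapsto\sigma(y)\,\theta_\pi(\gamma(y)).
$$
Here $\sigma$ is a symbol, $\pi$ is an irreducible depth-zero representation of $\mathrm{Sp}(2n,E)$ with $n\le n_0$, and $\gamma$ is a linear family.

Conversely, for fixed $m$ and $n$, every such function is a complex linear combination of boundedly many functions $\sigma'(y)S(y)$, with $S$ of bounded size.
\end{thm}

The conjecture of Tsai and Yun concerns the following varieties. Let $\g^{(1)}$ be the degree one part of a cyclically graded classical Lie algebra over a field, acted on by the connected group $G^{(0)}$. Let $\zeta\in\g^{(1)}$ be nilpotent, of weight $2$ for an associated cocharacter. For $X\in\g^{(1)}$, the variety $\hat{\mathcal H}_\zeta(X)$ is the quotient of
$$
\{h\in G^{(0)}\mid \Ad(h^{-1})X\in\zeta+\g^{(1)}_{\le1}\}
$$
by the connected stabilizer of $\zeta+\g^{(1)}_{\le1}$ in the parabolic subgroup $G^{(0)}_{\le0}$. The conjecture says that the constituents of the Galois modules $H_c^*(\hat{\mathcal H}_\zeta(X))$ occur in tensor products of $H^1_c$ of hyperelliptic curves and $H^0$ of finite \'etale schemes.

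\begin{thm}\label{nocurves}
{\bf 1.} For every $d$ there is an integer $n_0$ with the following property. Let $X_1,\dots,X_b\to\mathbb A^1_\Z$ be any morphisms of finite type with fibres of dimension at most $d$. Then for all large $p$ there are $n\le n_0$, an irreducible depth-zero representation $\pi$ of $\mathrm{Sp}(2n,\Q_p)$, and a linear family with $m=2$, such that the function $y\mapsto\theta_\pi(\gamma(1,y))$ is not a complex polynomial of degree at most $b$ in the functions $y\mapsto\#X_{i,y}(\F_{p^j})$, $1\le i,j\le b$.

{\bf 2.} For all large $p$, the statement of the conjecture of Tsai and Yun is false over the field $\F_p(y)$, for a $\Z/2$-grading of some $\mathfrak{sp}(2n)$. It remains false if arbitrary curves are allowed.
\end{thm}

\subsection{Remarks}
{\bf 1.} The sums (\ref{katz}) are those obtained by repeated quadratic twists and additive convolutions with $\eta$. They include the hypergeometric sums ${}_{l+1}F_l(\frac12,\dots,\frac12;1,\dots,1)$ for all $l$. The case $l=3$, which belongs to a family of Calabi--Yau threefolds, already rules out curves. The motives with group $G_2$ of \cite{DR} are also cut out of hypersurfaces of this shape.

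{\bf 2.} In \cite{Ts1} the conjecture is stated over a finite field, for each $X$ separately, with no bound on the curves. In that form it is a question about individual Weil numbers, which we do not decide. Theorem \ref{nocurves} shows that the curves cannot be chosen algebraically in $X$, as they are in \cite{Ha1} and \cite{Ts2}.

{\bf 3.} Theorems \ref{lower} and \ref{nocurves} use all depth-zero representations; we do not prove them for the $\pi_w$ alone. The coefficients $c_\nu$ of Theorem \ref{upper} are given by a finite recursion, and not in closed form.

Section \ref{padic} contains the $p$-adic part of the argument, and Section \ref{finite} the calculation over the residue field. The theorems are proved in Section \ref{moti}. Standard facts are collected in the Appendix.

\section{The character: reduction to the residue field}\label{padic}

\subsection{Filtrations}\label{filt}
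We argue by induction over centralizers. So in this section $G$ and $\g$ denote the centralizers, in the full isometry group of $V$ and in its Lie algebra, of a commutative semisimple subalgebra $B\subset\End_E(V)$ that is stable under the adjoint involution. As $p>\dim V$, the algebra $B$ is a product of tame extensions of $E$. The group $G$ is a product of symplectic, orthogonal, unitary and general linear groups. Since $\mathrm O(2n+1)=\mathrm{SO}(2n+1)\times\{\pm1\}$, the use of the full isometry group changes nothing.

Let $\BB$ be the building of $G$, regarded as a set of self-dual norms on $V$ (see Appendix, Section \ref{norms}). For $x\in\BB$, the quotient $\bg_{x,s}=\g_{x,s}/\g_{x,s+}$ is the space of skew-adjoint $\gr B$-linear operators of degree $s$ on $\gr_xV$. The stabilizer of $x$ maps onto the group $\bar G_x$ of $\gr B$-linear isometries of degree $0$. By an \emph{orbit} we mean a nilpotent orbit of $\bar G_x$. We put $\g_{r+}=\bigcup_x\g_{x,r+}$.

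Extend $\psi$ to a character of $E$ that is trivial on the maximal ideal, and put $\langle X,Y\rangle=\tr_E(XY)$. For a function $f$ on $\bg_{x,-s}$ let
$$
\hat f(Y)=\sum_\xi f(\xi)\psi(\langle\xi,Y\rangle),\qquad Y\in\bg_{x,s}.
$$

For nilpotent $\xi\in\bg_{x,-s}$ put $\rho(\xi)=\sum_{i\ge1}\rk\xi^i$, ranks being taken over $\gr E$. A Jordan decomposition of $\xi$ gives a grading of $\gr_xV$ by \emph{weights}, in which $\xi$ has weight $-2$ (Section \ref{nilp}). We indicate weights in parentheses. Define
$$
\Sl_\xi=\xi+\bg_{x,-s}(\ge-1),\qquad
\Gamma_\xi(Y)=\frac{\psi(-\langle\xi,Y\rangle)}{|\bg_{x,s}(\ge2)|}\quad\text{for }Y\in\bg_{x,s}(\ge2),
$$
and let $\Gamma_\xi$ vanish elsewhere. Then $\Gamma_\xi$ is supported on nilpotent elements, and
\begin{equation}\label{slice}
\sum_Y\Gamma_\xi(Y)\hat f(Y)=\sum_{\xi'\in\Sl_\xi}f(\xi').
\end{equation}
We call $|O\cap\Sl_\xi|$ and $\sum_{Y\in O'}\Gamma_\xi(Y)$, for orbits $O$ and $O'$, the \emph{incidence numbers}. An \emph{incidence monomial} is a bounded product of incidence numbers and of $q^{\pm1}$. Proposition \ref{tate} will show that these are elementary.

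\subsection{Distributions with nilpotent spectrum}
Let $\theta$ be a $G$-invariant distribution on $\g_{r+}$. We write it as a generalized function. Let $\Phi(x,s,Y)$ be its average over $Y+\g_{x,s+}$, where $Y\in\bg_{x,s}$. This is defined if $s>r$, and also if $s=r$ and $Y$ is nilpotent. The numbers $\Phi(x,r,Y)$ are the \emph{initial values} of $\theta$. Up to conjugacy there are boundedly many of them.

\begin{defn}
The distribution $\theta$ has \emph{nilpotent spectrum} if
$$
\int_{\g_{x,s}}\theta(Y_0+Y)\psi(-\langle\xi,Y\rangle)\,dY=0
$$
for all $x\in\BB$, $s>r$, $Y_0\in\g_{x,r+}$, and all $\xi\in\bg_{x,-s}$ that are not nilpotent.
\end{defn}

\begin{lem}\label{start}
If $\pi$ has depth zero, then $\theta_\pi\circ\cay$ has nilpotent spectrum on $\g_{0+}$. Its initial values are the finite data of $\pi$.
\end{lem}
\begin{proof}
We have $\cay(Y_0+Y)\in\cay(Y_0)\cay(Y)G_{x,s+}$. So the integral is a multiple of the trace of $\pi(\cay(Y_0))$ composed with the projector onto the $\xi$-eigenspace of $G_{x,s}$. If $\xi$ is not nilpotent, this character of $G_{x,s}$ is an unrefined minimal $K$-type of depth $s>0$, and it does not occur in $\pi$ \cite{MP1}, \cite{MP2}. For the last assertion, note that $\cay$ maps $Y+\g_{x,0+}$ onto $\cay(Y)G_{x,0+}$, preserving measure, when $Y\in\g_{x,0}$ has nilpotent image.
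\end{proof}

\begin{prop}\label{wall}
Let $\theta$ have nilpotent spectrum on $\g_{r+}$, and let $s-r$ be positive and bounded. Then
$$
\Phi(x,s,\cdot)=\sum_O m(x,s,O)\,\hat 1_O,
$$
where $O$ runs over the orbits in $\bg_{x,-s}$. Each $m(x,s,O)$ is a bounded sum of initial values multiplied by incidence monomials, and this expression does not depend on $\theta$.
\end{prop}
\begin{proof}
Let $m(x,s,\xi)$ be the average of $\theta(Y)\psi(-\langle\xi,Y\rangle)$ over $\g_{x,s}$. It is $\bar G_x$-invariant and vanishes unless $\xi$ is nilpotent. Fourier inversion gives the displayed formula.

For the second assertion we use descending induction on $\rho(\xi)$. Lift the weight grading to a decomposition $V=\bigoplus V(i)$ that splits $x$, and lift $\xi$ to an element of $\g_{x,-s}$ of weight $-2$. Let $x_t$ be the norm equal to $x+ti$ on $V(i)$. Then $\xi$ defines a nilpotent element of $\bg_{x_t,-s-2t}$, with the same ranks and weights. Put $t_0=(r-s)/2$ and
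$$
\mu(t)=m(x_t,s+2t,\xi),\qquad t_0<t\le0.
$$
This is the average of a fixed generalized function over the lattice
$$
L_t=\g_{x_t,s+2t}=\bigoplus_i\g(i)_{x,\,s+(2-i)t}.
$$
The lattice is piecewise constant in $t$, with boundedly many jumps. For small $\delta>0$, the lattices $L_{t-\delta}$ and $L_{t+\delta}$ are the preimages in $L_t$ of the parts of $\bg_{x_t,s+2t}$ of weight $\le2$ and $\ge2$.

Hence $\mu(t-\delta)$ is the sum of $m(x_t,s+2t,\cdot)$ over $\xi+\bg(\le-3)$, and $\mu(t+\delta)$ is its sum over $\Sl_\xi$. By Lemma \ref{slodowy}, there are bounded integers $a,b$ with
\begin{align*}
\mu(t-\delta)&=q^a\mu(t),\\
\mu(t+\delta)&=q^b\mu(t)+\sum_{\rho(O)>\rho(\xi)}|O\cap\Sl_\xi|\;m(x_t,s+2t,O).
\end{align*}
At the left end, $\mu(t_0+\delta)=\sum_Y\Gamma_\xi(Y)\Phi(x_{t_0},r,Y)$. Following $\mu$ from $t_0$ to $0$ completes the induction.
\end{proof}

\subsection{Descent to a centralizer}
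Let $s>r$. Let $\beta\in\g$ be semisimple, with every nonzero eigenvalue in $C$ and of valuation $s$. We mark with a prime the objects attached to $B'=B[\beta]$. Then $\BB'\subset\BB$. For $x\in\BB'$, the decomposition $\g=\g'\oplus\g^\perp$ respects the filtration, and $\mathrm{ad}\,\beta$ maps $\g^\perp_{x,t}$ bijectively onto $\g^\perp_{x,t+s}$. Indeed, over a tame splitting field the norm $x$ is split by the eigenspaces of $B'$, and the nonzero differences of eigenvalues of $\beta$ have valuation exactly $s$.

It follows that $(h,Y)\mapsto\Ad(h)(\beta+Y)$ is a submersion $G\times\g'_{s+}\to\g_{r+}$. The pullback of $\theta$ has the form $1\otimes\theta'$. Thus $\theta'(Y)=\theta(\beta+Y)$ is a well-defined $G'$-invariant distribution on $\g'_{s+}$.

\begin{prop}\label{descent}
If $\theta$ has nilpotent spectrum, then so does $\theta'$. The initial values of $\theta'$ are $\Phi'(x,s,N)=\Phi(x,s,\beta+N)$.
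\end{prop}
\begin{proof}
Let $x\in\BB'$ and $t>s$, and let $Y_0\in\g'_{x,s}$ have nilpotent image. On the graded pieces of $\g^\perp$, the operator $\mathrm{ad}(\beta+Y_0)$ is the sum of an invertible operator and a commuting nilpotent one, so it is invertible. Consider
$$
\varphi:\g^\perp_{x,t-s}\times\g'_{x,t}\to\g_{x,t},\qquad
\varphi(X,Y)=\Ad(\cay(X))(\beta+Y_0+Y)-\beta-Y_0.
$$
Shift the filtration of the first factor by $s$. Then $\varphi$ is the sum of the linear isometry $(X,Y)\mapsto[X,\beta+Y_0]+Y$ and of a map that strictly decreases distances. So it is a bijection that preserves normalized Haar measure.

For $\xi\in\g'_{x,-t}$ we have $\psi(\langle\xi,\varphi(X,Y)\rangle)=\psi(\langle\xi,Y\rangle)$. Therefore the average of $\theta'(Y_0+Y)\psi(-\langle\xi,Y\rangle)$ over $\g'_{x,t}$ equals the average of $\theta(\beta+Y_0+Y)\psi(-\langle\xi,Y\rangle)$ over $\g_{x,t}$. This gives the first assertion. For the second, take $\xi=0$ and $t$ close to $s$.
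\end{proof}

\subsection{A formula for the character}
Let $\gamma=\cay(Y)$ be as in Theorem \ref{upper}. Let $r_1<\dots<r_J$ be the numbers $r\le D$ for which some $c_r(a)$ is nonzero. Their denominators are at most $\dim V$, so $J$ is bounded. Let $\beta_j$ be the operator that acts by $c_{r_j}(a)$ on the $a$-eigenline of $Y$. Since $c_r$ is odd and Galois equivariant, $\beta_j$ lies in $E[Y]$ and is skew-adjoint. Put $B_j=E[\beta_1,\dots,\beta_j]$.

\begin{prop}\label{path}
For $\pi$ of depth zero, $\theta_\pi(\gamma)$ is a bounded sum of terms
$$
(\text{finite datum of }\pi)\cdot(\text{incidence monomial})\cdot\prod_{j=1}^J\hat1_{O_j}(\beta_j+N_j).
$$
The $j$-th factor is computed in degree $r_j$ in a graded Lie algebra of the centralizer of $B_{j-1}$. The element $N_j$ is nilpotent and commutes with $\beta_j$.
\end{prop}
\begin{proof}
Start from Lemma \ref{start}, and apply Propositions \ref{wall} and \ref{descent} alternately. We have $B_J=E[Y]$. The graded Lie algebra of its centralizer has no nonzero nilpotent element. So the last distribution is constant, and it equals its initial value. That constant is $\theta_\pi(\gamma)$.
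\end{proof}

The same argument applies to any distribution with nilpotent spectrum. It expresses the value at an element with distinct eigenvalues linearly through the initial values.

\section{Fourier transforms: a finite-field calculation}\label{finite}

We now compute $\hat1_O$. It factors over the factors of $G$, so we treat one factor. Thus $R$ is the graded ring of a field with involution, or of two fields exchanged by the involution. In this section $k$ is the degree $0$ part of the fixed ring of $R$. This causes no ambiguity in the word ``elementary'', since the Gauss sum of an extension of the residue field is, up to sign, a power of $g$.

A \emph{space} is a nondegenerate graded $\pm$hermitian $R$-module of bounded dimension. For a space $W$ we write $\bar G(W)$ and $\bg_s(W)$ as before. From now on $V$ denotes a space in this sense.

\subsection{Chains}
A \emph{chain} is a sequence $W=(W_0=V,W_1,W_2,\dots)$ of spaces of alternating signs, almost all zero. Put $|W|=\sum_{i\ge1}\dim W_i$. For $A:W_i\to W_{i-1}$ define $A^*$ by $(v,Aw)=(A^*v,w)$. Both $AA^*$ and $A^*A$ are skew-adjoint. For $\xi\in\bg_{-s}(V)$, let $K_W(\xi)$ be the number of sequences of maps $A_i:W_i\to W_{i-1}$ of degree $-s/2$ such that
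$$
A_1A_1^*=\xi,\qquad A_i^*A_i=A_{i+1}A_{i+1}^*\quad(i\ge1).
$$
A nilpotent $\xi$ has a chain $W(\xi)$. Its $i$-th term is $V/\ker\xi^i$, with the form $(v,\xi^iv')$ and with degrees lowered by $is/2$. So $|W(\xi)|=\rho(\xi)$.

\begin{lem}\label{KP}
The function $K_W$ has elementary values, and it is supported on the nilpotent $\xi$ with $\rho(\xi)\le|W|$. If $\rho(\xi)=|W|$, then $K_W(\xi)\ne0$ exactly when $W\cong W(\xi)$. The chain $W(\xi)$ determines the orbit of $\xi$.
\end{lem}
\begin{proof}
The equations give $\xi^i=A_1\cdots A_iA_i^*\cdots A_1^*$, so $\rk\xi^i\le\dim W_i$. If equality holds for all $i$, then all $A_i$ are injective, and $A_i^*\cdots A_1^*$ induces an isometry $W(\xi)_i\cong W_i$. Conversely, for $W=W(\xi)$ the maps induced by $\xi$ are a solution.

An injective $A_1$ with $A_1^*A_1=\xi'$ is an isometric embedding in $V$ of $W_1$ with the form $(\xi'w,w')$. By Witt's theorem it is unique up to $\bar G(V)$. By induction on the length, the chain determines the orbit.

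Finally, a pair $(A,A^*)$ with $AA^*$ nilpotent is a nilpotent graded operator on $V\oplus W_1$. There are boundedly many of these up to linear isomorphism. By Lemma \ref{count}, the number of $A$ with $AA^*$ and $A^*A$ in given orbits is elementary, and so are the sizes of the orbits. Induction on the length shows that $K_W(\xi)$ is elementary.
\end{proof}

So the functions $K_{W(O)}$ and $1_O$ are related by an invertible matrix with elementary entries, which is triangular with respect to $\rho$.

For $Z\in\bg_s(W_{i-1})$ and $Z'\in\bg_s(W_i)$ define the Gauss sum
$$
\GG(Z,Z')=\sum_{A}\psi\bigl(\tr((ZA-AZ')A^*)\bigr),
$$
where $A:W_i\to W_{i-1}$ runs over the maps of degree $-s/2$. Detecting each equation $A_i^*A_i=A_{i+1}A_{i+1}^*$ by a sum over $Z_i\in\bg_s(W_i)$, we obtain
\begin{equation}\label{fourier}
\hat K_W(Z_0)=\prod_{i\ge1}|\bg_s(W_i)|^{-1}\sum_{Z_1,Z_2,\dots}\ \prod_{i\ge0}\GG(Z_i,Z_{i+1}).
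\end{equation}
We use four properties of $\GG$. It is a power of $g$, up to sign. It is multiplicative for orthogonal sums in either argument. The radical of its quadratic form is the space of $A$ with $ZA=AZ'$. If the radical is zero, then adding commuting nilpotent operators to $Z$ and $Z'$ does not change the discriminant, and so does not change $\GG$.

\subsection{Invertible operators}\label{inv}
Suppose that a nonzero space $W$ carries an invertible $Z\in\bg_s(W)$. Then there is a least $e\ge1$, which is bounded, such that $R$ has a unit $\tau$ of degree $es$. Put $u=Z^e/\tau$. The space $W$ is a module over the graded ring $\mathcal D=R[Z^{\pm1}]$, whose involution sends $Z$ to $-Z$. The degree $0$ part of this ring is $\mathcal D_0=R_0[u^{\pm1}]$. Its degrees form a cyclic group $\Delta$, and each homogeneous part contains a unit.

So $W$ splits according to the cosets of $\Delta$ in $\R$, and the part in $a+\Delta$ is determined by the $\mathcal D_0$-module $W_a$. The form pairs $a+\Delta$ with $-a+\Delta$. There are two self-paired cosets. On each, the form amounts to the form $(w,\mu w')$ on $W_a$, where $\mu$ is a fixed unit of degree $-2a$.

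Suppose that the involution is trivial on $\mathcal D_0$. Then it acts on $\mathcal D$ through the nontrivial character $\Delta\to\{\pm1\}$. Hence the form on $W_a$ is symmetric for one self-paired coset and alternating for the other. We call the first one the \emph{symmetric coset}. The pairs $(W,Z)$ supported on it are equivalent to symmetric modules $(U,T)=(W_a,u)$ with $T$ invertible. Maps of degree $-s/2$ between spaces of opposite signs link the symmetric coset only to the symmetric coset. If the involution is nontrivial on $\mathcal D_0$, there is no symmetric coset.

The \emph{signs} of such a module are $\eta(\disc U)$ and $\eta(\det T)$. Together with $\dim U$ they determine the isometry class of $W$. A \emph{sign factor} is a function of one or several modules of given dimensions that is a nonzero elementary constant times a product of their signs. A \emph{monomial} is an expression $cu^i$ with $c\in k^\times$ and $i\in\Z$. For a monomial $a$, let $M^a$ be the module $M$ with its form replaced by $(w,a(T)w')$.

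The next lemma is the reason why one class of sums serves all gradings.

\begin{lem}\label{compare}
Let $Z$ and $Z'$ be supported on the symmetric cosets, with modules $M$ and $M'$. For every monomial $a$ there is a monomial $a'$, independent of $M$ and $M'$, such that
$$
\GG(Z,Z')=(\text{sign factor})\cdot[M^a,M'^{\,a'}].
$$
If instead one argument is nilpotent, then $\GG$ is a sign factor in the other argument, and it depends on the nilpotent one only through its space.
\end{lem}
\begin{proof}
Write $A$ as a tuple of components $A_b$, indexed by the degree $b$ of the target modulo the degrees of $R$. There are $e$ components. Units of $\mathcal D$ and the form on $U'$ identify the space of each with $U\otimes U'$. The term $\tr(AZ'A^*)$ pairs $A_b$ with $A_{-b}$, and $\tr(ZAA^*)$ pairs $A_b$ with $A_{-s-b}$. Each pairing is the tensor product form twisted by a monomial in $T$ and $T'$.

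The product of the two involutions $b\mapsto-b$ and $b\mapsto-s-b$ is an $e$-cycle. So their graph is a path with a loop at each end. The quadratic form is therefore given by a symmetric tridiagonal matrix over $k[T^{\pm1},T'^{\pm1}]$. If $e>1$, its entries next to the diagonal and its two extreme diagonal entries are monomials, and its other diagonal entries vanish. Its leading principal minors of size less than $e$ are then monomials. Its determinant is a monomial times $T-T'$, because $A\mapsto Z^{-1}AZ'$ permutes the components cyclically and has $e$-th power $T^{-1}T'$.

Gaussian elimination makes the matrix diagonal. It then has $e-1$ monomial entries, which contribute a sign factor, and one entry $a_0(T)a_0'(T')(T-T')$, which contributes $[M^{a_0},M'^{\,a_0'}]$.

Now multiply both $a_0$ and $a_0'$ by a monomial $a_1$. The Gauss sum is multiplied by $\eta$ of the determinant of $a_1(T)\otimes a_1(T')$ on the quotient of $U\otimes U'$ by the radical. On the radical $T=T'$, so the determinant there is a square. The change is thus a sign factor, and $a$ can be prescribed.

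For the last assertion, replace the nilpotent operator by $0$, and split its space into hyperbolic planes and lines. A hyperbolic plane contributes a power of $q$. A line contributes $1$ or the Gauss sum of the quadratic space of some $M^a$.
\end{proof}

\subsection{The evaluation}
For $Y\in\bg_s(V)$, let $R_Y$ be the characteristic polynomial of $Y^e/\tau$. We say that $V$ has a \emph{gap} if it vanishes in some degree of every coset of $\Delta$.

\begin{prop}\label{eval}
For every orbit $O$, the number $\hat1_O(Y)$ is an elementary combination of chain sums of bounded size, whose polynomials divide a power of $uR_Y(u)$. It is elementary if there is no symmetric coset, or if $V$ has a gap.
\end{prop}
\begin{proof}
By Lemma \ref{KP} we may replace $1_O$ by $K_W$ with $W=W(O)$, and use (\ref{fourier}). A sum over $Z_i$ is $|\bar G(W_i)|$ times the sum over the isomorphism classes of pairs $(W_i,Z_i)$, weighted by $1/|\Aut|$. Each pair is canonically the orthogonal sum of a \emph{bound part}, on which $uR_Y(u)$ is nilpotent, and a \emph{free part}, on which it is invertible. By Lemma \ref{count} there are boundedly many choices for the bound parts. Their weights and their mutual Gauss sums are elementary. Fix them.

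If $V$ has a gap, then so do the $W_i$, and there are no free parts. (This covers irrational $s$, for which all operators are nilpotent.) In general, split each free part into its part on the symmetric coset and the rest, and fix the isometry classes of the underlying spaces. The two kinds of summands do not interact.

Consider the rest. It is an orthogonal sum of primary components, indexed by the orbits of the involution on pairs consisting of a coset and a prime of $\mathcal D_0$. A component is of one of two kinds.

(i) It is a sum of two isotropic $Z$-stable subspaces. This happens if the orbit has two elements, or if the form on $W_a$ is alternating.

(ii) The involution fixes the coset and the prime, and it is nontrivial on the residue field $\kappa$ of the prime. Then $\kappa$ acts on the component, compatibly with the involutions.

In case (i), the quadratic form defining $\GG$ with any other pair has two complementary isotropic subspaces. So $\GG=(|\Hom|\,|\mathrm{rad}|)^{1/2}$, where $\Hom$ is the space of all $A$ and $\mathrm{rad}$ is the radical. In case (ii), it is the trace of a hermitian form over $\kappa$. So $\GG$ is the same number times $(-1)^{\dim_\kappa(\Hom/\mathrm{rad})}$.

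In both cases the component is determined by its Jordan type, by Lemma \ref{count}. Its weight, the isometry class of its space, and all its Gauss sums depend only on the cosets, on the kinds and degrees of the primes, and on the Jordan types at these primes. The number of ways to choose distinct primes of given kinds and degrees, outside a bounded set, is elementary. So this part of the sum is elementary.

It remains to sum over the symmetric modules $M_1,M_2,\dots$ on which $uR_Y(u)$ is invertible. Use Lemma \ref{compare} to choose monomials $a_1,a_2,\dots$ successively, and take the $M_i^{a_i}$ as new variables. The summand becomes $\prod[M_i,M_{i+1}]$ times two factors. The first is an elementary function of the signs, which includes the condition on the isometry classes. The second is $\prod\eta(\det P_i(T_i))$, which comes from the neighbouring bound parts by (\ref{coprime}); here $P_i$ divides a power of $R_Y$. Fix the discriminants, and expand the first factor in powers of the $\eta(\det T_i)$. Multiplying each $P_i$ by $(uR_Y)^2$ imposes the invertibility condition. The result is an elementary combination of chain sums.
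\end{proof}

\begin{lem}\label{LU}
Suppose that $\hat1_O(Y)$ is elementary for all orbits $O\subset\bg_{-s}(V)$ and all nilpotent $Y\in\bg_s(V)$. Then the incidence numbers of $V$ in these degrees are elementary.
\end{lem}
\begin{proof}
Fix $b$, and let $O$, $O'$ and the orbit of $\xi$ run over the orbits with $\rho\le b$. Form the matrices
$$
\mathsf F=\bigl(\hat1_O(O')\bigr),\qquad \mathsf G=\Bigl(\sum_{Y\in O'}\Gamma_\xi(Y)\Bigr),\qquad \mathsf C=\bigl(|O\cap\Sl_\xi|\bigr).
$$
By (\ref{slice}) and Lemma \ref{slodowy}, we have $\mathsf F\mathsf G=\mathsf C$, and $\mathsf C$ is triangular with powers of $q$ on the diagonal. So there are at least as many such orbits in degree $s$ as in degree $-s$. By symmetry the two numbers are equal. Hence $\mathsf F$ and $\mathsf G$ are invertible; this step does not use the hypothesis.

For $b=\rho(\xi)$, the column of $\mathsf C$ indexed by $\xi$ has only its diagonal entry nonzero. So the corresponding column of $\mathsf G$ is elementary. Then (\ref{slice}) shows that every $|O\cap\Sl_\xi|$ is elementary.
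\end{proof}

\subsection{The varieties}
\begin{lem}\label{geom}
A chain sum of bounded size is an elementary combination of sums
$$
\sum_{f_1,\dots,f_b}\ \prod_{i<j}\eta(\Res(f_i,f_j))^{\epsilon_{ij}}\prod_i\eta(\Res(f_i,Q_i)).
$$
Here the $f_i$ run over the distinct monic irreducible polynomials of prescribed degrees, and each $Q_i$ divides a power of $P_1\cdots P_l$.
\end{lem}
\begin{proof}
Decompose the modules into primary components. Those at the primes dividing $P_1\cdots P_l$ may be fixed, if these primes are boundedly many, and otherwise treated like the others. A component at a prime $f$ is the trace to $k$ of a quadratic space over $\kappa=k[u]/(f)$ with a nilpotent self-adjoint operator. The classification of these objects, their automorphism groups and their discriminants depend on $f$ only through its degree.

For components at different primes use (\ref{coprime}). For components at the same prime, $U\otimes_kU'$ is the orthogonal sum of $U\otimes_\kappa U'$ and a complement. The Gauss sum of the first summand involves only the nilpotent operators. On the complement the form is nondegenerate, and $f$ enters through a power of $\eta(\disc f)=(-1)^{\deg f-1}$. Grouping the terms by degrees and isomorphism types gives the lemma.
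\end{proof}

If we take the roots of the $f_i$ as coordinates, such a sum is, up to the factor $\prod\deg f_i$, a twisted trace of Frobenius on the part of the compactly supported cohomology of (\ref{cover}) that is odd in $v$.

\section{Motivic interpretation}\label{moti}

\subsection{Preparation: leading terms}\label{leading}
We now run the proof of Proposition \ref{eval} backwards. Take $R=k[t^{\pm1}]$, with $t$ of degree $1$ and trivial involution, and take $s=1/e$ with $e$ even. We require that $e=2$ if $m>0$. The terms of even index in our chains are symplectic and supported on $s/2+s\Z$. Those of odd index are orthogonal and supported on $s\Z$. These are the symmetric cosets.

A \emph{marked space} is a space $H=H^0\perp H^1\perp\dots\perp H^m$, with a skew-adjoint operator $\iota$ of degree $1/2$ on each $H^j$, $j\ge1$, such that $\iota^2=t$. Let $\beta=\beta(y)$ act by $0$ on $H^0$ and by $y_j\iota$ on $H^j$. Its centralizer $\bg'(H)$ does not depend on $y$. It is a product of Lie algebras of the kind studied in Section \ref{finite}, and we mark the corresponding objects with a prime. The pairs on which $u$ has all its eigenvalues in $\{0,y_1^2,\dots,y_m^2\}$ are exactly the pairs $(H,\beta+N)$ with $N\in\bg_s'(H)$ nilpotent.

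For a chain $H$ of marked spaces and a sequence of spaces $F=(F_1,F_2,\dots)$, put
$$
\Omega(H,F)=\sum_{Z_1,Z_2,\dots}\ \prod_{i\ge1}\GG(\beta|_{H_{i-1}},Z_i)\,\GG(Z_i,Z_{i+1})\,\GG(Z_i,\beta|_{H_{i+1}}).
$$
Here $Z_i$ runs over the elements of $\bg_s(F_i)$ for which $u$ has no eigenvalue in $\{0,y_1^2,\dots,y_m^2\}$. The sum is empty unless $F$ is \emph{balanced}, which means that each $F_i$ has the same dimension in all degrees of its coset. By Lemma \ref{compare}, $\Omega(H,F)$ is then an elementary combination of products of symbols and families of chain sums of size $|F|/e$.

For nilpotent $N_0\in\bg_s'(H_0)$ put
$$
\Lambda_H(N_0)=\sum_{N_1,N_2,\dots}\ \prod_{i\ge0}\GG'(N_i,N_{i+1}),
$$
where $N_i$ runs over the nilpotent elements of $\bg'_s(H_i)$. This is elementary and independent of $y$.

Let $V$ be a marked space. Separating bound and free parts in (\ref{fourier}) gives
\begin{equation}\label{sep}
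\hat K_W(\beta+N)=\sum_{H,F}c_{H,F}(y)\,\Lambda_H(N)\,\Omega(H,F).
\end{equation}
The sum is over the isomorphism classes with $H_0=V$ and $H_i\perp F_i\cong W_i$. Each $c_{H,F}$ is a nonzero elementary constant times a symbol. To see this, split the space of maps between two bound parts into the maps that commute with $\beta$ and their complement. The first summand gives $\GG'$. On the second we may drop the nilpotent parts, and the form becomes a sum of fixed nondegenerate forms scaled by $y_j$ or $y_i\pm y_j$.

Fix $d\ge1$. We write $\equiv$ for equality of functions of $y$ modulo bounded linear combinations of products of symbols and families of chain sums of size less than $d$. For nilpotent $\zeta\in\bg'_{-s}(V)$, let $H(\zeta)$ be its chain, which is marked. Form $\Gamma_\zeta$ in $\bg'(V)$. For a function $f$ on $\bg_{-s}(V)$ put
$$
\ell_\zeta(f)=\sum_{N\in\bg'_s(V)}\Gamma_\zeta(N)\,\hat f(\beta(y)+N).
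$$

\begin{lem}\label{top}
Let $|W|\le\rho(\zeta)+ed$. If $W\cong H(\zeta)\perp F$ with $F$ balanced and $|F|=ed$, then $\ell_\zeta(K_W)\equiv c\,\Omega(H(\zeta),F)$, where $c$ is a nonzero constant times a symbol. Otherwise $\ell_\zeta(K_W)\equiv0$. All the constants in these congruences are elementary if the incidence numbers of $\bg'(V)$ are.
\end{lem}
\begin{proof}
Put $\lambda_H=\sum_N\Gamma_\zeta(N)\Lambda_H(N)$. By (\ref{sep}), it suffices to prove the following: if $|H|\le\rho(\zeta)$, then $\lambda_H\ne0$ exactly when $H\cong H(\zeta)$.

Apply (\ref{fourier}) to $\bg'$, and split each operator into its nilpotent and invertible parts. The Gauss sums between the two kinds do not depend on the nilpotent operators. So, as functions of nilpotent $N$,
$$
\hat K'_H=c_H\Lambda_H+\sum_{|H'|<|H|}c_{H'}\Lambda_{H'},\qquad c_H\ne0.
$$
Pair this with $\Gamma_\zeta$. By (\ref{slice}), the left side gives the sum of $K'_H$ over $\Sl_\zeta$. By Lemmas \ref{KP} and \ref{slodowy}, when $|H|\le\rho(\zeta)$ this sum is nonzero exactly if $H\cong H(\zeta)$. The claim follows by induction on $|H|$.
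\end{proof}

\begin{lem}\label{enough}
Every family of chain sums of length $l$ and size $d$ is congruent to a combination of boundedly many $\Omega(H(\zeta),F)$, with $F$ balanced, $|F|=ed$, and $\zeta$ acting on marked spaces $V$ of bounded dimension. All coefficients are elementary constants times symbols. If $m=0$ and $e>2l+4$, the spaces $V$ can be chosen to have a gap.
\end{lem}
\begin{proof}
Split off the generalized eigenspaces of the $T_i$ for $0,y_1^2,\dots,y_m^2$. By (\ref{coprime}), the terms in which one of them is nonzero are $\equiv0$. So we may restrict the sum to the $T_i$ without these eigenvalues. Then only the parities of the $\epsilon_{ij}$ matter.

By Lemma \ref{compare}, $\Omega(H,F)$ is a sum of the same shape, weighted by a sign factor. Its exponent $\epsilon_{ij}$, for $j\ge1$, is the rank over $k[\iota^{\pm1}]$ of $H^j_{i-1}\oplus H^j_{i+1}$. Choosing $H_2^j,H_3^j,\dots$ in turn, we obtain any parities.

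We must also control the signs of each nonzero $M_i$. For odd $i$, the isometry class of $F_i$ consists of the discriminants in degrees $0$ and $1/2$. It prescribes both signs of $M_i$, and every prescription occurs. For even $i$, the signs are not constrained by $F_i$. Add to $H^0_{i+1}$ a line in degree $0$ or in degree $1/2$. This multiplies the summand by the Gauss sum of the form $(w,Z_iw)$ in degree $-s/2$ or $1/2-s/2$. Up to a constant, that is $\eta(\disc U_i)$ or $\eta(\disc U_i\det T_i)$. The only other module affected is $M_{i+2}$. Choosing $H^0_3,H^0_5,\dots$ in turn, we obtain any product of the signs of the modules of even index. Linear combinations of these products give any function of those signs. So the given sum is a combination of sums $\Omega(H,F)$.

It remains to make $H$ the chain of an element. Up to a nonzero elementary constant and a symbol, $\Omega(H,F)$ depends only on the parities of the ranks of the $H_i^j$, $j\geq1$, and of the dimensions of the $H_i^0$ in degrees $0$ and $1/2$. For a marked space $X$ of the type of index $i$, the tensor product of $X$ with a Jordan block of size $i+1$ has a chain with $i$-th term $X$ and with zero later terms. Chains are additive. So we can correct the parities for $i=l+1,l,\dots,0$ in turn, taking for $X$ sums of lines.

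If $m=0$, the degrees of the resulting $V$ lie within $(l+1)s/2$ of $\frac12\Z$. This leaves a gap when $e>2l+4$.
\end{proof}

\subsection{The constants are elementary}
\begin{prop}\label{tate}
Chain sums of bounded size whose polynomials are powers of $u$ are elementary. So are all the numbers $\hat1_O(Y)$ with $Y$ nilpotent, and all incidence numbers.
\end{prop}
\begin{proof}
We use induction on the size $d$. Take $m=0$ and $e>2l+4$. By Lemma \ref{enough}, it suffices to treat $\Omega(H(\zeta),F)$ when $V$ has a gap. By Proposition \ref{eval} and Lemma \ref{LU}, the incidence numbers of $V$ are then elementary. Put $W=H(\zeta)\perp F$. Since $\beta=0$, the number $\ell_\zeta(K_W)$ is the sum of $K_W$ over $\Sl_\zeta$, which is elementary. Lemma \ref{top} and the induction hypothesis show that $\Omega(H(\zeta),F)$ is elementary.

The other assertions now follow, for every $V$, from Proposition \ref{eval} and Lemma \ref{LU}.
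\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Use Proposition \ref{path}. Its incidence monomials are elementary by Proposition \ref{tate}. The number $\hat1_{O_j}(\beta_j+N_j)$ is a product over the factors of the centralizer of $B_{j-1}$. The field factors of $B_{j-1}$ correspond to the Galois orbits of classes of eigenvalues, two eigenvalues being in the same class when they share their terms of valuation less than $r_j$.

Suppose that $c_{r_j}$ is constant on a class. Then $\beta_j$ is a scalar on that factor, and it pairs to zero with nilpotent elements. The factor has the form $\hat1_O(N)$, so it is elementary by Proposition \ref{tate}.

Otherwise the class is a cluster $\s$ of depth $r_j$, and the field is $E_\s$. Each Galois orbit of clusters arises once in this way. By Proposition \ref{eval}, the factor is elementary if there is no symmetric coset. If there is one, the factor is an elementary combination of chain sums over $k_\s$ whose polynomials divide a power of $uR_\s$. Expanding the product gives the formula for every $\pi$. For $\pi_w$ the finite data are elementary, by Section \ref{reps}.

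Finally, suppose that the splitting field has odd ramification index. Then the integer $e$ of each cluster is odd. Also, the involution either moves the factor $E_\s$, or is nontrivial on $k_\s$, or is trivial on $E_\s$. In the last case it sends $u$ to $-u$. So there is never a symmetric coset. \qed

\subsection{Proof of Theorem \ref{lower}}
We use induction on $d$. The trivial representation settles $d=0$. Take $e=2$ and $s=1/2$. By Lemma \ref{enough}, it suffices to treat $\Omega=\Omega(H(\zeta),F)$. Put $W=H(\zeta)\perp F$.

Suppose that $W$ is not the chain of a nilpotent element of $\bg_{-s}(V)$. Then, by Lemma \ref{KP}, $K_W$ is a combination of functions $K_{W'}$ with $|W'|<|W|$. Lemma \ref{top} gives $\Omega\equiv0$. So we may assume that $W=W(\xi)$.

\emph{Step 1: a distribution with leading term $\Omega$.} Lift the marked space $V$ to a symplectic space $\tilde V=V_0\perp\dots\perp V_m$ over $E$, with a norm $x$ in the building of the centralizer $G'$ of $\beta(y)$. Lift $\xi$ to an element $\tilde\xi$ of weight $-2$, as in the proof of Proposition \ref{wall}. The maps $\tilde\xi^i:\tilde V(i)\to\tilde V(-i)$ are bijective, so $\tilde\xi$ has the same Jordan type as $\xi$.

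Let $\mu$ be the invariant measure on the orbit of $\tilde\xi$ \cite{Rao}, and let $\theta=\hat\mu$. This distribution has nilpotent spectrum on $\g_{0+}$, and
$$
m(x,s,\xi')=\mu(\xi'+\g_{x,-s+}).
$$
This number is positive for $\xi'=\xi$. If it is nonzero, then $\xi'$ is the image of a conjugate $X$ of $\tilde\xi$, and so $\rk\xi'^i\le\rk\xi^i$ for all $i$.

Suppose that such an orbit $O'\ni\xi'$ has $\ell_\zeta(1_{O'})\not\equiv0$. By Lemmas \ref{KP} and \ref{top}, all the ranks are then equal, and $W(\xi')\cong H(\zeta)\perp F'$ with $F'$ balanced. So $W(\xi')_i$ and $W(\xi)_i$ have the same dimension in every degree. Since the ranks are equal, $W(\xi')_i$ is the graded space of a self-dual norm on $\tilde V/\ker X^i$, with the form $(v,X^iv')$; the norm is the shifted quotient norm. The same is true of $W(\xi)_i$, for an isometric space. By Section \ref{norms}, $W(\xi')\cong W(\xi)$. So $O'$ is the orbit of $\xi$.

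Lemma \ref{top} now gives
\begin{equation}\label{lead}
\sum_N\Gamma_\zeta(N)\,\Phi(x,s,\beta(y)+N)=\ell_\zeta\bigl(m(x,s,\cdot)\bigr)\equiv c\,\Omega,
\end{equation}
where $c$ is a nonzero constant times a symbol.

\emph{Step 2: passage to characters.} Transport $\theta$ to the group by $\cay$, and extend it by zero. Its initial values are its values on boundedly many normalized characteristic functions of cosets $hG_{x',0+}$, with $h\in G_{x'}$. By Kazhdan's density theorem \cite[Theorem 0]{Kaz}, a test function that is killed by all irreducible characters is killed by all invariant distributions. Characters of positive depth kill our test functions. So some linear combination of boundedly many depth-zero characters has the same initial values as $\theta$. By Proposition \ref{wall}, it also satisfies (\ref{lead}).

\emph{Step 3: passage to point values.} For $\pi$ of depth zero put $\theta'_{\pi,y}(Y)=\theta_\pi(\cay(\beta(y)+Y))$, for $Y\in\g'_{s+}$. By Proposition \ref{descent}, the left side of (\ref{lead}) for $\theta_\pi$ is a linear functional of $\theta'_{\pi,y}$ that does not depend on $y$ or $\pi$.

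Let $\mathcal V$ be the span of all the $\theta'_{\pi,y}$. By \cite{HC} and the charts $\varphi$ of Proposition \ref{descent}, its elements are locally integrable, and locally constant on the regular set. So they are determined by their values at regular points. By the remark after Proposition \ref{path}, these values are determined by the initial values. Hence $\dim\mathcal V$ is bounded, and our functional is a combination of evaluations at boundedly many regular points $Y_0$. This expresses $\Omega$ in the required form, modulo smaller sums. Each step of the induction uses boundedly many spaces of bounded dimension, which gives $n_0$.

For the converse, $\theta'_{\pi,y}(Y_0)$ is a combination of boundedly many initial values, with coefficients independent of $y$. By Propositions \ref{wall} and \ref{descent}, it is therefore such a combination of numbers $\hat K_W(\beta(y)+N)$. Apply (\ref{sep}). The spaces may now have parts outside the symmetric cosets, but the proof of Proposition \ref{eval} shows that the free parts there contribute constants independent of $y$. \qed

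\subsection{Proof of Theorem \ref{nocurves}}
Let $l\ge3$ be odd. Up to sign, the sum
$$
\mathsf H_l(y)=\sum_{t_0t_1\cdots t_l=y^2}\ \prod_{i=0}^l\eta(1-t_i)
$$
is the sum (\ref{katz}) with $P_1=u(u-1)$, $P_l=u(u-y^2)$ and all other $P_i=u$. To see this, put $t_i=x_{i+1}/x_i$, with $x_0=1$ and $x_{l+1}=y^2$. It is, up to a constant, the trace function of the sheaf $\mathcal K_l$ described in Section \ref{hyp}.

We write $\mathsf N$ for the logarithm of the unipotent part of the local monodromy at $y=0$. The next lemma is a variant of an argument of Deligne and Schoen \cite{Scho}.

\begin{lem}\label{mono}
Let $\mathcal F$ be a direct sum of pure lisse sheaves on a dense open subset of the line over a finite field. Suppose that $\mathsf N^{d+1}=0$ on $\mathcal F$, and that $l>d$. Then $\mathcal K_l$ is not a geometric constituent of any tensor construction on $\mathcal F$.
\end{lem}
\begin{proof}
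The Lie algebra $\mathfrak h$ of the geometric monodromy group of $\mathcal F$ is semisimple \cite{De}. If $\mathcal K_l$ were a constituent, its monodromy algebra $\mathfrak h_1$ would be a quotient of $\mathfrak h$, so that $\mathfrak h=\mathfrak h_1\times\mathfrak h_2$. By Section \ref{hyp}, $\mathfrak h_1$ is $\mathfrak{sp}(l+1)$ or $\mathfrak{sl}(l+1)$, and the component of $\mathsf N$ in it is principal nilpotent.

Some irreducible $\mathfrak h$-constituent $\rho_1\otimes\rho_2$ of $\mathcal F$ has $\rho_1$ nontrivial. The principal $\mathfrak{sl}_2$ has highest weight $i(l+1-i)\ge l$ on the $i$-th fundamental representation of $\mathfrak h_1$. So it has highest weight at least $l$ on $\rho_1$. Hence $\mathsf N^l\ne0$ on $\rho_1\otimes\rho_2$, which is a contradiction.
\end{proof}

{\bf 1.} Choose $l>d$, and take $n_0$ from Theorem \ref{lower}, for $m=2$ and for length and size $l$. By resolution of singularities over $\Q(y)$ and spreading out, we may replace the $X_i$ by finitely many smooth projective families of relative dimension at most $d$. Their base $U$ is the complement in $\mathbb P^1$ of a divisor that is \'etale over some $\Z[1/M]$ and contains $0,\pm1,\infty$.

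Let $\mathcal F$ be the sum of their cohomology sheaves and of the rank one sheaves of the symbols. For large $p$, the restriction of $\mathcal F$ to $U_{\F_p}$ is tame and has the same local monodromy as in characteristic $0$. So $\mathsf N^{d+1}=0$, by the local monodromy theorem.

Suppose that the assertion fails for $p$. By Theorem \ref{lower}, $\mathsf H_l$ is then a linear combination, on $U(\F_p)$, of the trace functions of boundedly many tensor constructions on $\mathcal F$, of bounded rank. (Counts over $\F_{p^j}$ are expressed through exterior powers by Newton's formulas.) If $p$ is large, the orthogonality relations of Section \ref{hyp} force $\mathcal K_l$ to be a geometric constituent of one of them. This contradicts Lemma \ref{mono}.

{\bf 2.} Take $e=2$ in Section \ref{leading} and put $t=1$. Then $\bg(V)$ is a symplectic Lie algebra with a $\Z/2$-grading, and $\bar G(V)$ is a general linear group. By Lang's theorem, $\#\hat{\mathcal H}_\zeta(X)(k)$ is a constant multiple of the average of $1_{\Sl_\zeta}$ over the conjugates of $X$. (Our weights are the negatives of those in \cite{Ts1}.) This is the Fourier transform of the average of $\Gamma_\zeta$. The matrix $\mathsf G$ in the proof of Lemma \ref{LU} is invertible, so these functions of $X$ span the same space as the $\hat1_O$.

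By Lemmas \ref{top} and \ref{enough} and induction on the size, $\mathsf H_3(y)$ is therefore a linear combination of functions
$$
\sigma(1,y)\,\#\hat{\mathcal H}_\zeta(\beta(1,y)+N)(k),
$$
with $\dim V$ bounded. Fix a large $p$, and let $k=\F_{p^j}$ with $j$ odd. The data $(V,N,\zeta)$ are classified by dimensions and discriminants, so they can be taken from one finite list defined over $\F_p$.

Let $j\to\infty$. The orthogonality relations show that a quadratic twist of $\mathcal K_3$ is a geometric constituent of some $H^i_c(\hat{\mathcal H}_\zeta(\beta(1,y)+N))$ over $\F_p(y)$. On the constituents of $H^1_c$ of a curve, and on $H^0$, we have $\mathsf N^2=0$. Lemma \ref{mono}, with $d=1$, completes the proof. \qed

\section{Appendix: some background}

\subsection{Norms and graded spaces}\label{norms}
An additive norm $x$ on a space $V$ with a form is \emph{self-dual} if $\ord(v,v')\ge x(v)+x(v')$ and the induced form on $\gr_xV=\bigoplus_{a\in\R}V_{\ge a}/V_{>a}$ is nondegenerate. For odd $p$, the self-dual norms form the building of the isometry group. The operator norms give the Moy--Prasad filtrations. The building of the centralizer of $B$ consists of the self-dual norms that are direct sums of norms over the field factors of $B$. See \cite{BS} and \cite{Le}. Isometries and self-dual decompositions of $\gr_xV$ lift to $V$, by Hensel's lemma.

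A graded space is a sum of pairs of dual vector spaces and of at most two ordinary spaces with forms over a finite field, in the self-paired degrees. So Witt's extension and cancellation theorems hold for graded spaces. Two self-dual norms on $V$ lie in a common apartment, so their graded spaces differ only by hyperbolic planes. In particular, these graded spaces are isometric if they have the same dimension in every degree.

\subsection{Nilpotent elements}\label{nilp}
A graded space with a nilpotent $\xi\in\bg_{-s}$ is an orthogonal sum of tensor products of a space with a Jordan block. The usual proof, which splits off the longest blocks, works for odd $p$ and respects degrees (compare \cite[I.6]{W}). Give a block of size $j$ the weights $j-1,j-3,\dots,1-j$, so that $\xi$ has weight $-2$.

\begin{lem}\label{slodowy}
{\bf 1.} Every element of $\xi+\bg_{-s}(\le-3)$ is conjugate to $\xi$.

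{\bf 2.} A nilpotent $\xi'\in\Sl_\xi$ has $\rho(\xi')\ge\rho(\xi)$. Equality holds only for conjugates of $\xi$, and $\Sl_\xi$ contains $|\bg_0(>0)|$ of these.

{\bf 3.} Every $Y\in\bg_s(\ge2)$ has $\rho(Y)\le\rho(\xi)$.
\end{lem}
\begin{proof}
Let $\mathfrak e$ be the algebra of all endomorphisms. The centralizer of $\xi$ in $\mathfrak e$ has weights $\le0$. So $\mathrm{ad}\,\xi:\mathfrak e(i)\to\mathfrak e(i-2)$ is injective for $i\ge1$ and, by duality, surjective for $i\le1$. The same then holds for $\bg_0(i)\to\bg_{-s}(i-2)$. Successive conjugation by Cayley transforms of elements of negative weight gives 1.

Choose a complement $\mathfrak c$ to $[\mathfrak e_0,\xi]$ in $\mathfrak e_{-s}$ that is graded by weights and stable under adjoints. It has weights $\ge0$. By successive conjugation again, each $\xi'\in\Sl_\xi$ is uniquely of the form $\Ad(\cay(X))(\xi+c)$, with $X\in\bg_0(>0)$ and $c\in\mathfrak c$ skew-adjoint. The weight cocharacter, combined with scaling, contracts $\xi+\mathfrak c$ to $\xi$. So $\rk\xi'^i\ge\rk\xi^i$ in every degree. If equality holds throughout, then $\xi+c$ is in the orbit of $\xi$ under $\mathfrak e_0^\times$. This orbit meets $\xi+\mathfrak c$ transversally at $\xi$, in an isolated point. The contraction then forces $c=0$. This gives 2.

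For 3, note that $Y^i$ maps $V(\ge1-i)$ to $V(\ge1+i)$. So $\dim\ker Y^i\ge\sum_{-i<j\le i}\dim V(j)=\dim\ker\xi^i$.
\end{proof}

\subsection{Counting}
Consider a structure that consists of graded spaces of bounded dimension and of homogeneous maps between them, closed under adjoints. Its linear endomorphisms of degree $0$ form a finite algebra $\mathcal A$ with involution.

\begin{lem}\label{count}
The order of the group of isometries of the structure is elementary. There are boundedly many isometry classes with the same underlying linear structure. There is only one if the involution is not of orthogonal type on any simple factor of $\mathcal A/\mathrm{rad}\,\mathcal A$.
\end{lem}
\begin{proof}
The group is $\{a\in\mathcal A\mid aa^*=1\}$. It is an extension of a product of finite classical groups by a group that $\cay$ identifies with the skew part of $\mathrm{rad}\,\mathcal A$. The isometry classes correspond to the congruence classes of self-adjoint units of $\mathcal A$. Since $p$ is odd, these can be computed modulo the radical \cite[Chapter 7]{Sch}. There each simple factor of orthogonal type has two classes, and every other factor has one.
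\end{proof}

\subsection{Hypergeometric sheaves}\label{hyp}
The $(l+1)$-fold multiplicative convolution of $\eta(1-z)$ is, up to a constant, the trace function of the hypergeometric sheaf with characters $(1,\dots,1;\eta,\dots,\eta)$. By \cite[Theorem 8.4.2]{Katz}, this sheaf is lisse of rank $l+1$ outside $\{0,1,\infty\}$, tame, pure and geometrically irreducible. Its monodromy at $0$ is a single unipotent Jordan block. For odd $l$, its monodromy at $1$ is a transvection.

The identity component of its monodromy group is semisimple and contains both of these elements. So it is irreducible, and by the theorem of Kazhdan and Margulis \cite[Chapter 1]{Katz} it is $\mathrm{Sp}(l+1)$ or $\mathrm{SL}(l+1)$. We let $\mathcal K_l$ be the pullback of this sheaf by $z=y^2$. It has the same connected monodromy group.

Finally, we recall the orthogonality relations that follow from \cite{De}. Take geometrically irreducible lisse sheaves of weight $0$ on an open subset of the line over $\F_q$, no two of them geometrically isomorphic. Their trace functions have Gram matrix $q(I+O(q^{-1/2}))$. The implied constant depends only on the number of sheaves, their ranks, their Swan conductors and the number of missing points. An irreducible sheaf that is not geometrically irreducible has trace function zero on $\F_q$-points. So, for large $q$, the trace function of $\mathcal K_l$ can be a linear combination of trace functions of mixed sheaves of bounded complexity only if $\mathcal K_l$ is a geometric constituent of one of them.

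\end{document}
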